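\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[teo]{Remark}

\begin{document}

\title{The optimal rate of convergence of inertial manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Math Subject Classification: 35B42, 35K90, 35B41}

\begin{abstract}
We compare the inertial manifolds of two semilinear parabolic equations, possibly posed in different Hilbert spaces. Their distance is at most $C(\tau+\rho)$, where $\tau$ is the distance of the resolvents and $\rho$ that of the nonlinearities. This removes the logarithm from an estimate of Arrieta and Santamar\'ia, as they expected, and it holds under the sharp spectral gap condition. For every norm resolvent convergent family of operators, the worst case over the nonlinearities is also bounded below by a multiple of $\tau+\rho$. We obtain as well $C^{1,\theta}$ estimates and estimates for attractors with no logarithmic loss.
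\end{abstract}

\maketitle

\section{Introduction}

An inertial manifold is a finite dimensional invariant Lipschitz manifold that attracts all solutions of an evolution equation at an exponential rate. It reduces the long time dynamics to a system of ordinary differential equations. For $u_t+Au=F(u)$, with $A$ self-adjoint, such a manifold exists when the spectrum of $A$ has a gap that is large compared with the Lipschitz constant of $F$. The exact size required was found by Miklav\v{c}i\v{c} \cite{Mik} and Romanov \cite{Rom}. General accounts are given in \cite{SY,Zel}.

To compare two equations through their reduced systems, one has to know how far apart their manifolds are. Hale and Raugel \cite{HR} studied this question for thin domains. Arrieta and Santamar\'ia \cite{AS14} treated it in an abstract setting in which the phase space varies with a parameter $\eps$. Under a gap condition twelve times larger than the sharp one, and a lower bound on the eigenvalue below the gap, they proved that the distance is at most
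\begin{equation}\label{old}
C\big[\tau(\eps)|\log\tau(\eps)|+\rho(\eps)\big].
\end{equation}
Here $\tau(\eps)$ and $\rho(\eps)$ are the distances of the resolvents and of the nonlinearities. In \cite[Remark 2.4]{AS14} they suggested that $\tau+\rho$ is the true and optimal rate. The logarithm is still present in their later estimates in $C^{1,\theta}$ \cite{AS18} and for attractors in thin domains \cite{AS17}. For attractors, Carvalho and Pires \cite{CP} reach the rate of the resolvents when the limit dynamics is that of an ordinary differential equation, and Bezerra, Pereira and Pires \cite{BPP} list the removal of such losses in general as an open problem.

Here we prove both parts of the suggestion in \cite{AS14}. The bound $C(\tau+\rho)$ holds in the whole range of the sharp gap condition, with no further condition on the eigenvalues (Theorem \ref{upper}). It cannot be improved for \emph{any} family of operators (Theorem \ref{twosided}). The method also sharpens the main results of \cite{AS18} and \cite{AS17} (Theorem \ref{smooth} and Corollary \ref{thin}).

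The logarithm in \eqref{old} comes from integrating the norm of the difference of the two linear semigroups, which is bounded by $C\tau/t$. The integral of the difference itself is a difference of resolvents, and so it is $O(\tau)$. This cancellation can be used because trajectories on the limit manifold are Lipschitz in time. The device is the classical one for H\"older continuous forcing terms \cite[Section 3.2]{Hen}. Time regularity plays a similar role in finite element error analysis \cite{Tho}, and in the work of Chepyzhov, Kostianko and Zelik \cite{CKZ} on inertial manifolds under hyperbolic relaxation. The weighted $L^2$ spaces that give the sharp gap are taken from \cite{Mik}, see also \cite{Zel}.

The paper is organized as follows.

Section \ref{setting} contains the hypotheses and the statements.

Section \ref{linear} deals with the linear equations. The cancellation is in Proposition \ref{key}.

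Section \ref{existence} recalls the construction of the manifolds, with the stability estimate that we need.

The upper bounds are proved in Section \ref{rate} and the lower bounds in Section \ref{optimal}.

Section \ref{attractors} gives the application to attractors, and Section \ref{final} closes with two remarks.

\section{Setting of the problem and main results}\label{setting}

We use the framework of \cite{AS14}. Fix $\alpha\in[0,1)$. For $0\le\eps\le\eps_0$, let $X_\eps$ be an infinite dimensional separable real Hilbert space, and let $A_\eps$ be a self-adjoint operator in $X_\eps$ with compact resolvent. Its eigenvalues satisfy $0<c\le\lambda_1^\eps\le\lambda_2^\eps\le\cdots$, with $c$ independent of $\eps$, and $\{\varphi_i^\eps\}$ is a corresponding orthonormal basis. The space $X_\eps^\alpha=D(A_\eps^\alpha)$ carries the norm $\|A_\eps^\alpha u\|_{X_\eps}$. We consider mild solutions of
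\begin{equation}\label{eq}
u_t+A_\eps u=F_\eps(u),\qquad u(0)\in X_\eps^\alpha ,
\end{equation}
the limit problem being the one with $\eps=0$.

The spaces are related by linear maps $E:X_0\to X_\eps$ and $M:X_\eps\to X_0$, which depend on $\eps$ and are the identity for $\eps=0$. We assume that $ME=I$ and that, for some $\kappa\ge1$,
\[
\|E\|_{\cL(X_0,X_\eps)},\ \|M\|_{\cL(X_\eps,X_0)},\ \|E\|_{\cL(X_0^\alpha,X_\eps^\alpha)},\ \|M\|_{\cL(X_\eps^\alpha,X_0^\alpha)}\le\kappa .
\]

\medskip\noindent\textbf{(H1).} $\|A_\eps^{-1}-EA_0^{-1}M\|_{\cL(X_\eps,X_\eps^\alpha)}\to0$ as $\eps\to0$.

\medskip\noindent\textbf{(H2).} There are positive constants $L_F$, $C_F$, $R$ such that, for $0\le\eps\le\eps_0$:
\begin{enumerate}
\item[(a)] $F_\eps:X_\eps^\alpha\to X_\eps$ is Lipschitz with constant $L_F$, and $\|F_\eps(0)\|_{X_\eps}\le C_F$;
\item[(b)] $F_\eps(u)=0$ whenever $\|u\|_{X_\eps^\alpha}>R$.
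\end{enumerate}

\medskip
We put $\cD_\eps=A_\eps^{-1}E-EA_0^{-1}$ and
\[
\tau(\eps)=\|\cD_\eps\|_{\cL(X_0,X_\eps^\alpha)},\qquad
\rho(\eps)=\sup_{u\in X_0^\alpha}\|F_\eps(Eu)-EF_0(u)\|_{X_\eps}.
\]
By (H1) and $ME=I$, we have $\tau(\eps)\to0$. The sharp gap condition, for some $m\ge1$, reads
\begin{equation}\label{gap}
\lambda_{m+1}^0-\lambda_m^0>L_F\big[(\lambda_m^0)^\alpha+(\lambda_{m+1}^0)^\alpha\big].
\end{equation}
It says that $\sigma_-<\sigma_+$, where
\[
\sigma_-=\lambda_m^0+L_F(\lambda_m^0)^\alpha,\qquad \sigma_+=\lambda_{m+1}^0-L_F(\lambda_{m+1}^0)^\alpha .
\]

Let $P_\eps$ be the orthogonal projection onto the span of $\varphi_1^\eps,\dots,\varphi_m^\eps$, and let $Q_\eps=I-P_\eps$. We identify $\R^m$ with $P_0X_0$ by means of $\varphi_1^0,\dots,\varphi_m^0$, and write $|p|=\|p\|_{X_0}$. For small $\eps$ the map
\[
J_\eps:\R^m\to P_\eps X_\eps,\qquad J_\eps p=P_\eps Ep,
\]
is an isomorphism. It is the map $j_\eps^{-1}$ of \cite{AS14}.

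The constants $C$, and the value of $\eps_0$, which we reduce when necessary, may depend on the family of operators, on $m$, and on the constants in the hypotheses. They do not depend on $\eps$ nor, except in Section \ref{attractors}, on the particular nonlinearities. Hence $F_0$ may vary with $\eps$, as it does in \cite{AS17,AS18}.

The existence of the manifolds is essentially known \cite{Mik,Rom}.

\begin{prop}\label{exist}
Assume {\rm(H1)}, {\rm(H2)(a)} and \eqref{gap}. For $0\le\eps\le\eps_0$, equation \eqref{eq} has an inertial manifold
\[
\cM_\eps=\{J_\eps p+\Phi_\eps(p):\ p\in\R^m\},
\]
where $\Phi_\eps:\R^m\to Q_\eps X_\eps^\alpha$ is Lipschitz uniformly in $\eps$. If {\rm(H2)(b)} holds, there is $R'$, independent of $\eps$, such that $\Phi_\eps(p)=0$ for $|p|>R'$. Under the hypotheses of \cite{AS14}, these are the maps constructed there.
\end{prop}

Our main results are the next two theorems.

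\begin{teo}\label{upper}
Assume {\rm(H1)}, {\rm(H2)(a)} and \eqref{gap}. Then, for $0<\eps\le\eps_0$ and $p\in\R^m$,
\begin{equation}\label{local}
\|\Phi_\eps(p)-E\Phi_0(p)\|_{X_\eps^\alpha}\le C\big[(1+|p|)\tau(\eps)+\rho(\eps)\big].
\end{equation}
If {\rm(H2)(b)} also holds, then
\begin{equation}\label{global}
\|\Phi_\eps-E\Phi_0\|_{L^\infty(\R^m,X_\eps^\alpha)}\le C\big[\tau(\eps)+\rho(\eps)\big].
\end{equation}
\end{teo}

\begin{teo}\label{twosided}
Let the operators satisfy {\rm(H1)}, and fix $R,L_F>0$ and $m$ such that \eqref{gap} holds. For $0\le\rho_0\le1$, let $\mathcal E(\eps,\rho_0)$ be the supremum of $\|\Phi_\eps-E\Phi_0\|_{L^\infty(\R^m,X_\eps^\alpha)}$ over all pairs $(F_0,F_\eps)$ that are $L_F$-Lipschitz, vanish outside the balls of radius $R$, and have $\rho(\eps)\le\rho_0$. Then
\[
C^{-1}\big[\tau(\eps)+\rho_0\big]\le\mathcal E(\eps,\rho_0)\le C\big[\tau(\eps)+\rho_0\big],\qquad 0<\eps\le\eps_0 .
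\]
\end{teo}

\begin{re}
In \cite[Theorem 2.3]{AS14}, the bound \eqref{old} requires (H2)(b), condition \eqref{gap} with $12L_F$ in place of $L_F$, and $(\lambda_m^0)^{1-\alpha}\ge24L_F/(1-\alpha)$. Theorem \ref{upper} already fails if equality is allowed in \eqref{gap}, see Remark \ref{critical}.
\end{re}

To compare derivatives we add a hypothesis, with $0<\theta\le1$.

\medskip\noindent\textbf{(H3).} The maps $F_\eps$, $0\le\eps\le\eps_0$, are Fr\'echet differentiable and
\[
\|DF_\eps(u)-DF_\eps(v)\|_{\cL(X_\eps^\alpha,X_\eps)}\le L'\|u-v\|_{X_\eps^\alpha}^\theta .
\]
In this case we set $\beta(\eps)=\sup_{u\in\cM_0}\|DF_\eps(Eu)E-EDF_0(u)\|_{\cL(X_0^\alpha,X_\eps)}$.

\begin{teo}\label{smooth}
Assume {\rm(H1)}, {\rm(H2)}, {\rm(H3)} and $(1+\theta)\sigma_-<\sigma_+$. Then the maps $\Phi_\eps$ are uniformly bounded in $C^{1,\theta}(\R^m,X_\eps^\alpha)$. For $0\le\theta'<\theta$, with $C^{1,0}=C^1$,
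\begin{equation}\label{C1}
\|\Phi_\eps-E\Phi_0\|_{C^{1,\theta'}(\R^m,X_\eps^\alpha)}\le C\Big[\beta(\eps)+\big(\tau(\eps)+\rho(\eps)\big)^\theta\Big]^{1-\theta'/\theta}.
\end{equation}
\end{teo}

\begin{re}\label{lowertheta}
Since $DF_\eps$ is bounded, (H3) remains true when $\theta$ is decreased. So the theorem applies, with some exponent, whenever \eqref{gap} holds. The estimate of \cite{AS18} has $\tau|\log\tau|$ in place of $\tau$, needs a larger gap, and allows a smaller range of exponents. The power $\theta$ in the $C^1$ estimate is optimal, see Remark \ref{example}.
\end{re}

\section{Linear analysis and spectral behavior}\label{linear}

From now on we assume (H1) and \eqref{gap}, and we write $\tau,\rho,\beta$ for $\tau(\eps),\rho(\eps),\beta(\eps)$. Spaces are complexified when resolvents are used. The first lemma is in \cite[Section 3]{AS14}; we include a short proof.

\begin{lem}\label{eigen}
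For each $i$, $\lambda_i^\eps\to\lambda_i^0$ as $\eps\to0$.
\end{lem}

\begin{proof}
Let $s>c$ not be an eigenvalue of $A_0$, and let $\Gamma$ be the circle with diameter $[1/s,2/c]$. Since $ME=I$, for $z\in\Gamma$ we have
\[
(z-EA_0^{-1}M)^{-1}=E(z-A_0^{-1})^{-1}M+z^{-1}(I-EM).
\]
This is bounded uniformly in $z$ and $\eps$. The associated Riesz projection is $E\Pi M$, where $\Pi$ is the spectral projection of $A_0$ on the eigenvalues below $s$. By (H1) and a Neumann series, for small $\eps$ the Riesz projection of $A_\eps^{-1}$ on $\Gamma$ is defined and is at distance less than $1$ from $E\Pi M$. The two ranks are then equal, so $A_\eps$ and $A_0$ have the same number of eigenvalues below $s$. As $s$ is arbitrary, the lemma follows.
\end{proof}

Fix $\sigma\in(\sigma_-,\sigma_+)$. The function $\lambda^\alpha/|\lambda-\sigma|$ increases on $(0,\sigma)$ and decreases on $(\sigma,\infty)$. It is less than $1/L_F$ at $\lambda_m^0$ and at $\lambda_{m+1}^0$. By Lemma \ref{eigen}, there are $\delta>0$ and $k<1$ such that, for $0\le\eps\le\eps_0$,
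\begin{equation}\label{margin}
\lambda_m^\eps\le\sigma-2\delta,\qquad \lambda_{m+1}^\eps\ge\sigma+2\delta,\qquad
L_F\sup_i\frac{(\lambda_i^\eps)^\alpha}{|\lambda_i^\eps-\sigma|}\le k .
\end{equation}

For a Hilbert space $Y$, let $L^2_\sigma(Y)$ be the space of $g:(-\infty,0]\to Y$ with $e^{\sigma t}g\in L^2$. Let $\cB_\sigma(Y)$ be the space of continuous $g:(-\infty,0]\to Y$ with
\[
\|g\|_\sigma:=\sup_{t\le0}e^{\sigma t}\|g(t)\|_Y+\Big(\int_{-\infty}^0e^{2\sigma t}\|g(t)\|_Y^2\,dt\Big)^{1/2}<\infty .
\]
Below, $Y=X_\eps^\alpha$ for solutions and $Y=X_\eps$ for forcing terms. For $h>0$ let $S_hg(t)=g(t-h)$, and for $0<\theta\le1$ put
\[
\|g\|_{\sigma,\theta}=\|g\|_\sigma+\sup_{0<h\le1}h^{-\theta}\|S_hg-g\|_\sigma .
\]
Since $\|S_hg\|_\sigma\le e^{\sigma h}\|g\|_\sigma$, we have
\begin{equation}\label{shift}
\|S_hg-g\|_\sigma\le2h^\theta e^{\sigma h}\|g\|_{\sigma,\theta}\qquad\text{for all }h>0 .
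\end{equation}

The Green function and the Green operator are
\[
G_\eps(t)=\begin{cases}e^{-A_\eps t}Q_\eps,&t>0,\\-e^{-A_\eps t}P_\eps,&t\le0,\end{cases}
\qquad
(\cG_\eps g)(t)=\int_{-\infty}^0G_\eps(t-s)g(s)\,ds .
\]
The eigenfunction expansion and \eqref{margin} give
\begin{equation}\label{omega}
e^{\sigma t}\|G_\eps(t)\|_{\cL(X_\eps,X_\eps^\alpha)}\le\omega(t):=C(1+|t|^{-\alpha})e^{-\delta|t|}.
\end{equation}

\begin{lem}\label{green}
The operators $\cG_\eps:\cB_\sigma(X_\eps)\to\cB_\sigma(X_\eps^\alpha)$ are uniformly bounded, and $\cG_\eps:L^2_\sigma(X_\eps)\to L^2_\sigma(X_\eps^\alpha)$ has norm at most $k/L_F$. Given $g\in\cB_\sigma(X_\eps)$, a function $u\in\cB_\sigma(X_\eps^\alpha)$ solves $u_t+A_\eps u=g$ if and only if $u=e^{-A_\eps t}P_\eps u(0)+\cG_\eps g$.
\end{lem}

\begin{proof}
The first claim follows from $\omega\in L^1(\R)$. The $i$-th Fourier coefficient of $e^{\sigma t}\cG_\eps g$ is the convolution of that of $e^{\sigma t}g$ with a function of $L^1$ norm $|\lambda_i^\eps-\sigma|^{-1}$. Young's inequality and \eqref{margin} give the second claim. For the last one, write the variation of constants formula for $P_\eps u$ from time $0$ and for $Q_\eps u$ from time $s$, and let $s\to-\infty$. The converse is a direct verification.
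\end{proof}

We now compare the two Green functions. Let $K_\eps(t)=G_\eps(t)E-EG_0(t)$. The pointwise bounds in the next lemma, and the resolvent identity used to prove them, come from \cite[Lemmas 3.4, 5.1 and 5.3]{AS14}. The additional fact is \eqref{mean}.

\begin{lem}\label{kernel}
In the norm of $\cL(X_0,X_\eps^\alpha)$,
\begin{gather}
\|A_\eps^jP_\eps E-EA_0^jP_0\|\le C\tau,\qquad j=-1,0,1,\label{proj}\\
\|K_\eps(t)\|\le C\tau e^{-(\sigma-\delta)t}\ \ (t\le0),\qquad
\|K_\eps(t)\|\le C\tau t^{-1}e^{-(\sigma+\delta)t}\ \ (t>0),\label{point}\\
\Big\|\int_0^\infty K_\eps(t)\,dt\Big\|\le C\tau .\label{mean}
\end{gather}
\end{lem}

\begin{proof}
Let $\Gamma_-$ be the boundary of the rectangle $[c/2,\sigma-\delta]\times[-1,1]$ in $\mathbb C$, and let $\Gamma_+=\{\sigma+\delta+re^{\pm i\pi/4}:r\ge0\}$. By \eqref{margin}, $\lambda_i^\eps/|\lambda_i^\eps-z|\le C$ for all $i$ and all $z\in\Gamma_\pm$. Hence $(I-zA_\eps^{-1})^{-1}$ is uniformly bounded in $X_\eps$ and in $X_\eps^\alpha$ for such $z$. Multiplying out, one checks that
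\[
\cD_\eps(z):=(A_\eps-z)^{-1}E-E(A_0-z)^{-1}=(I-zA_\eps^{-1})^{-1}\,\cD_\eps\,(I-zA_0^{-1})^{-1}.
\]
So $\|\cD_\eps(z)\|\le C\tau$ on $\Gamma_\pm$. Integrating $z^j\cD_\eps(z)$ and $e^{-zt}\cD_\eps(z)$ over $\Gamma_-$ gives \eqref{proj} and the first bound in \eqref{point}. Integrating $e^{-zt}\cD_\eps(z)$ over $\Gamma_+$ gives, for $t>0$,
\[
\|K_\eps(t)\|\le C\tau\int_0^\infty e^{-(\sigma+\delta+r/\sqrt2)t}\,dr,
\]
which is the second bound. Finally, the integral in \eqref{mean} converges absolutely by \eqref{omega}, and it equals
\[
A_\eps^{-1}Q_\eps E-EA_0^{-1}Q_0=\cD_\eps-(A_\eps^{-1}P_\eps E-EA_0^{-1}P_0).
\]
Now use \eqref{proj}.
\end{proof}

By \eqref{proj} and \eqref{point}, for $p\in\R^m$,
\begin{equation}\label{J}
\|J_\eps p-Ep\|_{X_\eps^\alpha}\le C\tau|p|,\qquad \|e^{-A_\eps t}J_\eps p-Ee^{-A_0t}p\|_\sigma\le C\tau|p| .
\end{equation}
Since $ME=I$, it follows that $C^{-1}|p|\le\|J_\eps p\|_{X_\eps^\alpha}\le C|p|$ for small $\eps$. Thus $J_\eps$ is an isomorphism onto the $m$-dimensional space $P_\eps X_\eps$. Also, $P_\eps EQ_0=(P_\eps E-EP_0)Q_0$ has norm at most $C\tau$.

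\begin{prop}\label{key}
Let $0<\theta\le1$. There is $C=C(\theta)$ such that, for all $g\in\cB_\sigma(X_0)$,
\[
\|(\cG_\eps E-E\cG_0)g\|_\sigma\le C\tau\|g\|_{\sigma,\theta},
\]
where the left hand side is the norm in $\cB_\sigma(X_\eps^\alpha)$.
\end{prop}

\begin{proof}
The value of $(\cG_\eps E-E\cG_0)g$ at time $t$ is
\[
\int_t^0K_\eps(t-s)g(s)\,ds+\Big(\int_0^\infty K_\eps(h)\,dh\Big)g(t)+\int_0^\infty K_\eps(h)\,(S_hg-g)(t)\,dh .
\]
The first two terms have norm at most $C\tau\|g\|_\sigma$, by \eqref{point} with Young's inequality and by \eqref{mean}. By Minkowski's inequality, \eqref{point} and \eqref{shift}, the third has norm at most
\[
\int_0^\infty\|K_\eps(h)\|\,\|S_hg-g\|_\sigma\,dh\le C\tau\|g\|_{\sigma,\theta}\int_0^\infty h^{\theta-1}e^{-\delta h}\,dh .\qedhere
\]
\end{proof}

\section{Existence of inertial manifolds}\label{existence}

We follow the approach of \cite{Mik}. All the nonlinear estimates will come from the next lemma.

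\begin{lem}\label{fixed}
Let $N:(-\infty,0]\times X_\eps^\alpha\to X_\eps$ be continuous and $L_F$-Lipschitz in the second variable, with $N(t,0)=0$. For each $y\in\cB_\sigma(X_\eps^\alpha)$, the equation
\[
z=y+\cG_\eps N(\cdot,z)
\]
has exactly one solution $z\in\cB_\sigma(X_\eps^\alpha)$, and $\|z\|_\sigma\le C\|y\|_\sigma$.
\end{lem}

\begin{proof}
By Lemma \ref{green}, the right hand side is a $k$-contraction of $L^2_\sigma(X_\eps^\alpha)$. So there is a unique solution in that space, with norm at most $(1-k)^{-1}\|y\|_\sigma$.

Let $\phi=e^{\sigma t}\|z(t)\|_{X_\eps^\alpha}$ and $b=e^{\sigma t}\|y(t)\|_{X_\eps^\alpha}$, both extended by zero to $t>0$. Then $\phi\le b+L_F\,\omega*\phi$ almost everywhere. Iterating $n$ times,
\[
\phi\le\sum_{j=0}^{n-1}(L_F\omega)^{*j}*b+(L_F\omega)^{*n}*\phi .
\]
Choose $n$ so large that $q=2n/(2n-1)$ satisfies $\alpha q<1$. Then $\omega\in L^1\cap L^q$, and $\omega^{*n}\in L^2$ by Young's inequality. Therefore $\|\phi\|_{L^\infty}\le C\|b\|_{L^\infty}+C\|\phi\|_{L^2}\le C\|y\|_\sigma$. Finally, $e^{\sigma t}(z-y)$ is the convolution of an integrable kernel with a bounded function, so $z$ is continuous.
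\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Apply Lemma \ref{fixed} with $N(t,z)=F_\eps(z)-F_\eps(0)$. For each $p\in\R^m$ we obtain a unique $u_\eps^p\in\cB_\sigma(X_\eps^\alpha)$ such that
\begin{equation}\label{LP}
u_\eps^p=e^{-A_\eps t}J_\eps p+\cG_\eps F_\eps(u_\eps^p),
\end{equation}
and $\|u_\eps^p\|_\sigma\le C(1+|p|)$. By Lemma \ref{green}, these are exactly the solutions of \eqref{eq} on $(-\infty,0]$ that belong to $\cB_\sigma$. They do not depend on $\sigma$, because $\cB_\sigma$ increases with $\sigma$. We define $\Phi_\eps(p)=Q_\eps u_\eps^p(0)$, so that $\cM_\eps=\{u_\eps^p(0):p\in\R^m\}$. This set is invariant, since the class of solutions is preserved by time shifts. It contains every bounded complete orbit.

Suppose that $v\in\cB_\sigma(X_\eps^\alpha)$ solves $v_t+A_\eps v=F_\eps(v)+r$, with $r\in\cB_\sigma(X_\eps)$ and $P_\eps v(0)=J_\eps p'$. Lemma \ref{fixed}, with $N(t,z)=F_\eps(u_\eps^p(t)+z)-F_\eps(u_\eps^p(t))$, gives
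\begin{equation}\label{stab}
\|v-u_\eps^p\|_\sigma\le C\big(|p'-p|+\|r\|_\sigma\big).
\end{equation}
In particular, $p\mapsto u_\eps^p$ and $\Phi_\eps$ are uniformly Lipschitz.

Let $u$ be a solution on $[0,\infty)$, and let $\zeta$ be smooth with $\zeta=0$ for $t\le0$ and $\zeta=1$ for $t\ge1$. Then $\zeta u$ solves the equation on $\R$ with a bounded error $r$ that vanishes for $t\ge1$. Applying \eqref{stab} to $(\zeta u)(\cdot+T)$, we see that the distance from $u(T)$ to $\cM_\eps$ is $O(e^{-\sigma T})$, uniformly for $u(0)$ in bounded sets.

If (H2)(b) holds and $\|J_\eps p\|_{X_\eps^\alpha}>R$, then $F_\eps$ vanishes along $e^{-A_\eps t}J_\eps p$ for $t\le0$. This function is then $u_\eps^p$, and $\Phi_\eps(p)=0$. Lastly, the backward solutions on the manifolds of \cite{AS14} are $O(e^{\lambda_m^\eps|t|})$ by \cite[Lemma 5.5]{AS14}. They belong to $\cB_\sigma$, so the two constructions agree.
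\end{proof}

\section{Rate of convergence of the inertial manifolds}\label{rate}

To use Proposition \ref{key} we need regularity in time, but only for the limit problem. It is a consequence of invariance.

\begin{lem}\label{time}
Let $p\in\R^m$, $0<h\le1$ and $p_h=P_0u_0^p(-h)$. Then $S_hu_0^p=u_0^{p_h}$, $|p_h-p|\le Ch(1+|p|)$, and
\[
\|F_0(u_0^p)\|_{\sigma,1}\le C(1+|p|).
\]
\end{lem}

\begin{proof}
The function $S_hu_0^p$ is a solution in $\cB_\sigma$, so it equals $u_0^{p_h}$. The derivative of $P_0u_0^p$ is $-A_0P_0u_0^p+P_0F_0(u_0^p)$, which is bounded by $C(1+|p|)$ on $[-1,0]$. This gives the bound on $p_h-p$. By \eqref{stab}, $\|S_hu_0^p-u_0^p\|_\sigma\le Ch(1+|p|)$. The last claim follows from (H2)(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We may assume $\rho<\infty$. Let $u=u_0^p$ and $z=u_\eps^p-Eu$. Subtracting the equations \eqref{LP}, we get
\begin{equation}\label{diff}
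z=y+\cG_\eps\big[F_\eps(Eu+z)-F_\eps(Eu)\big],
\end{equation}
where
\[
y=\big[e^{-A_\eps t}J_\eps p-Ee^{-A_0t}p\big]+(\cG_\eps E-E\cG_0)F_0(u)+\cG_\eps\big[F_\eps(Eu)-EF_0(u)\big].
\]
The first term of $y$ has norm at most $C\tau|p|$, by \eqref{J}. The second has norm at most $C\tau(1+|p|)$, by Proposition \ref{key} and Lemma \ref{time}. The third has norm at most $C\rho$, by Lemma \ref{green}. Lemma \ref{fixed} yields
\begin{equation}\label{traj}
\|u_\eps^p-Eu_0^p\|_\sigma\le C\big[(1+|p|)\tau+\rho\big].
\end{equation}
Since $\Phi_\eps(p)-E\Phi_0(p)=z(0)-(J_\eps p-Ep)$, estimate \eqref{local} follows from \eqref{traj} and \eqref{J}. Under (H2)(b), both maps vanish for $|p|>R'$, and we obtain \eqref{global}.
\end{proof}

\begin{re}\label{gamma}
The estimate also holds in stronger norms, with the same gap condition. Let $\alpha\le\gamma<1$, suppose that $E:X_0^\gamma\to X_\eps^\gamma$ is uniformly bounded, and put $\tau_\gamma=\|\cD_\eps\|_{\cL(X_0,X_\eps^\gamma)}$, so that $\tau\le C\tau_\gamma$. The proofs of \eqref{omega}, Lemma \ref{kernel} and Proposition \ref{key} do not use the third inequality in \eqref{margin}. They remain valid with $\gamma$ and $\tau_\gamma$ in place of $\alpha$ and $\tau$. We can therefore estimate the right hand sides of \eqref{diff} and \eqref{LP} in $\cB_\sigma(X_\eps^\gamma)$, using \eqref{traj} and \eqref{stab} for the nonlinear terms. The result is
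\begin{equation}\label{gammaest}
\|u_\eps^{p'}(0)-Eu_0^{p}(0)\|_{X_\eps^\gamma}\le C\big[|p'-p|+(1+|p|)\tau_\gamma+\rho\big].
\end{equation}
\end{re}

For the derivatives we use two weights, as is customary in the smoothness theory of inertial manifolds \cite{KZ,Zel}.

\begin{proof}[Proof of Theorem \ref{smooth}]
Choose $\sigma$ so that both $\sigma$ and $\hat\sigma=(1+\theta)\sigma$ lie in $(\sigma_-,\sigma_+)$. Sections \ref{linear} and \ref{existence} apply to both exponents. We have $\|g\|_{\hat\sigma}\le\|g\|_\sigma$, and
\begin{equation}\label{product}
\|r(t)\|\le\|f(t)\|^\theta\|g(t)\|\ \text{ for all }t\le0\quad\Longrightarrow\quad\|r\|_{\hat\sigma}\le\|f\|_\sigma^\theta\|g\|_\sigma .
\end{equation}

\emph{Step 1. Smoothness.} Let $B_\eps^p(t)=DF_\eps(u_\eps^p(t))$, which has norm at most $L_F$. By Lemma \ref{fixed}, for each $\xi\in\R^m$ the equation
\[
V=e^{-A_\eps t}J_\eps\xi+\cG_\eps(B_\eps^pV)
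\]
has a unique solution $V_\eps^{p,\xi}\in\cB_\sigma$. It is linear in $\xi$, and $\|V_\eps^{p,\xi}\|_\sigma\le C|\xi|$.

The function $W=u_\eps^{p+\xi}-u_\eps^p-V_\eps^{p,\xi}$ satisfies $W=\cG_\eps r+\cG_\eps(B_\eps^pW)$, where $\|r(t)\|\le L'\|u_\eps^{p+\xi}(t)-u_\eps^p(t)\|^{1+\theta}$. By \eqref{stab}, \eqref{product} and Lemma \ref{fixed}, $\|W\|_{\hat\sigma}\le C|\xi|^{1+\theta}$. Thus $D\Phi_\eps(p)\xi=Q_\eps V_\eps^{p,\xi}(0)$.

The function $V_\eps^{p,\xi}-V_\eps^{p',\xi}$ satisfies the same equation with $r=(B_\eps^p-B_\eps^{p'})V_\eps^{p',\xi}$. Therefore
\begin{equation}\label{holder}
\|(B_\eps^p-B_\eps^{p'})V_\eps^{p',\xi}\|_{\hat\sigma}+\|V_\eps^{p,\xi}-V_\eps^{p',\xi}\|_{\hat\sigma}\le C|p-p'|^\theta|\xi| .
\end{equation}
This proves the uniform $C^{1,\theta}$ bound.

\emph{Step 2. Regularity in time.} Let $|p|\le R'$, $g=B_0^pV_0^{p,\xi}$ and $0<h\le1$. As in Lemma \ref{time}, $S_hV_0^{p,\xi}=V_0^{p_h,\xi_h}$, where $\xi_h=P_0V_0^{p,\xi}(-h)$ satisfies $|\xi_h-\xi|\le Ch|\xi|$. Hence
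\[
S_hg-g=(B_0^{p_h}-B_0^p)V_0^{p_h,\xi_h}+B_0^p\big(V_0^{p_h,\xi_h}-V_0^{p,\xi_h}\big)+B_0^pV_0^{p,\xi_h-\xi}.
\]
Since $|p_h-p|\le Ch$, estimate \eqref{holder} gives $\|g\|_{\hat\sigma,\theta}\le C|\xi|$.

\emph{Step 3. Comparison.} The function $Z=V_\eps^{p,\xi}-EV_0^{p,\xi}$ solves $Z=y+\cG_\eps(B_\eps^pZ)$, with
\[
y=\big[e^{-A_\eps t}J_\eps\xi-Ee^{-A_0t}\xi\big]+(\cG_\eps E-E\cG_0)g+\cG_\eps\big[(B_\eps^pE-EB_0^p)V_0^{p,\xi}\big].
\]
By \eqref{J}, Proposition \ref{key} and Step 2, the first two terms are at most $C\tau|\xi|$ in $\cB_{\hat\sigma}$. For the third we have
\[
\|B_\eps^p(t)E-EB_0^p(t)\|\le\beta+\kappa L'\|u_\eps^p(t)-Eu_0^p(t)\|^\theta ,
\]
and we apply \eqref{traj} and \eqref{product}. Lemma \ref{fixed} then gives $\|Z\|_{\hat\sigma}\le C[\beta+(\tau+\rho)^\theta]|\xi|$.

Now $D\Phi_\eps(p)\xi-ED\Phi_0(p)\xi=Z(0)-(J_\eps\xi-E\xi)$, and both derivatives vanish for $|p|>R'$. Together with \eqref{global}, this proves \eqref{C1} for $\theta'=0$; note that $\rho$ and $\beta$ are bounded under (H2). For $\theta'>0$, interpolate with the uniform $C^{1,\theta}$ bound.
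\end{proof}

\section{Optimality of the rate}\label{optimal}

A resolvent error displaces an equilibrium by an amount of order $\tau$. The difficulty is that the displacement may be tangent to the manifold, and then it need not be visible in $\Phi_\eps-E\Phi_0$. We detect it by adding rank one terms to the nonlinearity, which tilt the manifold.

\begin{proof}[Proof of Theorem \ref{twosided}]
The upper bound is Theorem \ref{upper} with $C_F=L_FR$. For the lower bound, let $R_1=R/(2\kappa)$. Let $\chi:X_\eps^\alpha\to[0,1]$ be $R_1^{-1}$-Lipschitz, with $\chi(v)=1$ for $\|v\|_{X_\eps^\alpha}\le R_1$ and $\chi(v)=0$ for $\|v\|_{X_\eps^\alpha}\ge2R_1$. Since $ME=I$, we have $\chi(Eu)=0$ when $\|u\|_{X_0^\alpha}>R$. Below, $\eta\in(0,1)$ is a small constant that does not depend on $\eps$.

\emph{Step 1. The term $\rho_0$.} Take $F_0=0$ and $F_\eps(v)=\eta\rho_0\chi(v)\varphi_{m+1}^\eps$. Then $\Phi_0=0$, while $\Phi_\eps(0)$ is the equilibrium $\eta\rho_0\varphi_{m+1}^\eps/\lambda_{m+1}^\eps$. So $\mathcal E(\eps,\rho_0)\ge C^{-1}\rho_0$. As $\mathcal E$ is nondecreasing in $\rho_0$, it remains to prove that $\mathcal E(\eps,0)\ge C^{-1}\tau$.

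\emph{Step 2. A family of nonlinearities.} Write $e=\varphi_{m+1}^0$ and $\mu=\lambda_{m+1}^0$. Choose $f\in X_0$ with $\|f\|_{X_0}=\eta$ such that $w=\cD_\eps f$ satisfies $\|w\|_{X_\eps^\alpha}\ge\eta\tau/2$. Put $u^*=A_0^{-1}f$ and $p^*=P_0u^*$. For each linear functional $\ell$ on $X_\eps^\alpha$ with $\|\ell\|\le\eta$, define
\[
H(v)=\chi(v)\big[f+\ell(v-Eu^*)e\big],\qquad F_\eps(v)=EH(v),\qquad F_0(u)=H(Eu).
\]
Then $\rho=0$, and both nonlinearities are $C\eta$-Lipschitz. We fix $\eta$ so small that they are $L_F$-Lipschitz, that $\|Eu^*\|_{X_\eps^\alpha}\le R_1/2$, and that $|\ell(Ee)|\le\delta$. The number $\nu=\mu-\ell(Ee)$ then lies in $[\sigma,\mu+\delta]$.

Define $\xi\in\R^m$ by
\begin{equation}\label{xi}
J_\eps(p^*+\xi)=P_\eps(Eu^*+w),\qquad\text{that is,}\qquad J_\eps\xi=P_\eps EQ_0u^*+P_\eps w .
\end{equation}
Then $\xi$ does not depend on $\ell$, and $|\xi|\le C\tau$. We compute both maps at $p^*+\xi$. All the $O$ terms below are in the $X^\alpha$ norms and are uniform in $\ell$.

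\emph{Step 3. The perturbed manifold.} We have $A_\eps^{-1}Ee=\mu^{-1}Ee+O(\tau)$, and hence $1-\ell(A_\eps^{-1}Ee)=\nu/\mu+O(\tau)$. Let
\[
v^*=Eu^*+w+\frac{\ell(w)}{1-\ell(A_\eps^{-1}Ee)}\,A_\eps^{-1}Ee=Eu^*+w+\nu^{-1}\ell(w)Ee+O(\tau^2).
\]
For small $\eps$ we have $\chi(v^*)=1$. Since $Eu^*+w=A_\eps^{-1}Ef$, we find $A_\eps v^*=F_\eps(v^*)$. Thus $v^*\in\cM_\eps$. Moreover $P_\eps Ee=O(\tau)$ and $\ell(w)=O(\tau)$, so $P_\eps v^*=J_\eps(p^*+\xi)+O(\tau^2)$. As $\Phi_\eps$ is uniformly Lipschitz,
\begin{equation}\label{pert}
\Phi_\eps(p^*+\xi)=Q_\eps(Eu^*+w)+\nu^{-1}\ell(w)Ee+O(\tau^2).
\end{equation}

\emph{Step 4. The limit manifold.} The operator $\nu-A_0$ has a uniformly bounded inverse on $P_0X_0$. Differentiation shows that
\[
\tilde u(t)=u^*+e^{-A_0t}\xi+\ell\big(E(\nu-A_0)^{-1}e^{-A_0t}\xi\big)\,e
\]
solves $\tilde u_t+A_0\tilde u=f+\ell(E(\tilde u-u^*))e$. The right hand side equals $F_0(\tilde u)+r$, with
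\[
r=(1-\chi(E\tilde u))\big[f+\ell(E(\tilde u-u^*))e\big].
\]
Fix $\vartheta\in(0,1]$ with $(1+\vartheta)\lambda_m^0<\sigma$. The error $r(t)$ vanishes unless $\|\tilde u(t)-u^*\|_{X_0^\alpha}\ge R_1/(2\kappa)$. Therefore
\[
\|r(t)\|_{X_0}\le C\|\tilde u(t)-u^*\|_{X_0^\alpha}^{1+\vartheta}\le C\tau^{1+\vartheta}e^{-(1+\vartheta)\lambda_m^0t},\qquad t\le0,
\]
and $\|r\|_\sigma\le C\tau^{1+\vartheta}$. Since $P_0\tilde u(0)=p^*+\xi$, estimate \eqref{stab} gives
\begin{equation}\label{lim}
\Phi_0(p^*+\xi)=Q_0u^*+\ell\big(E(\nu-A_0)^{-1}\xi\big)\,e+O(\tau^{1+\vartheta}).
\end{equation}

\emph{Step 5. Three choices of $\ell$.} Let $\Lambda=\mathcal E(\eps,0)+\tau^{1+\vartheta}$ and $Z=Q_\eps(Eu^*+w)-EQ_0u^*$. The vector $Z$ does not depend on $\ell$. By \eqref{pert} and \eqref{lim},
\[
Z+\ell\big(\nu^{-1}w-E(\nu-A_0)^{-1}\xi\big)Ee=O(\Lambda).
\]
The choice $\ell=0$ gives $Z=O(\Lambda)$. Since $\|Ee\|_{X_\eps^\alpha}\ge\mu^\alpha/\kappa$, we deduce that
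\begin{equation}\label{test}
\ell\big(\nu^{-1}w-E(\nu-A_0)^{-1}\xi\big)=O(\Lambda)\qquad\text{whenever }\|\ell\|\le\eta .
\end{equation}

Next, $P_\eps Z=-P_\eps EQ_0u^*$, so \eqref{xi} gives $J_\eps^{-1}P_\eps w=\xi+O(\Lambda)$. If $\xi\ne0$, take $\ell(v)=\eta_1(J_\eps^{-1}P_\eps v,\xi)_{X_0}/|\xi|$, where $\eta_1>0$ is a constant small enough that $\|\ell\|\le\eta$. The map $J_\eps^{-1}P_\eps E$ is the identity on $\R^m$, so \eqref{test} becomes
\[
|\xi|^{-1}\sum_{i=1}^m\Big(\frac1{\nu-\lambda_i^0}-\frac1\nu\Big)\xi_i^2=O(\Lambda).
\]
Each bracket is at least $c/\nu^2$. Hence $\xi=O(\Lambda)$.

Finally, take $\ell$ with $\ell(w)=\eta\|w\|_{X_\eps^\alpha}$. Then \eqref{test} gives $w=O(\Lambda)$, so that $\tau\le C\mathcal E(\eps,0)+C\tau^{1+\vartheta}$. For small $\eps$ the last term is absorbed by the left hand side.
\end{proof}

\begin{re}\label{example}
The nonlinearities above depend on $\eps$, but the rates are also attained with a fixed one. Take $X_\eps=X_0$, $E=M=I$ and $A_\eps=(1+\eps)A_0$, so that $\tau$ is comparable to $\eps$. With $u_i=(u,\varphi_i^0)$, a smooth cutoff $\chi$ equal to $1$ near the origin, $\eta$ small and $a=\eta/\lambda_{m+1}^0$, let
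\[
F_\eps(u)=F_0(u)=\eta\chi(u)\big[\varphi_{m+1}^0+|u_1+u_{m+1}-a|^{1+\theta}\varphi_{m+2}^0\big].
\]
Then (H2) and (H3) hold, and $\rho=\beta=0$. There is an equilibrium with $u_1=\dots=u_m=0$ and $u_{m+1}=a/(1+\eps)$. It equals $\Phi_\eps(0)$, so $\|\Phi_\eps(0)-\Phi_0(0)\|\ge C^{-1}\eps$. Solving the linearized equation at this equilibrium gives
\[
D\Phi_\eps(0)\varphi_1^0=-\frac{\eta(1+\theta)}{(1+\eps)(\lambda_{m+2}^0-\lambda_1^0)}\Big(\frac{a\eps}{1+\eps}\Big)^{\theta}\varphi_{m+2}^0 .
\]
Thus the $C^1$ distance is at least $C^{-1}\eps^\theta$.
\end{re}

\section{Rate of convergence of the attractors}\label{attractors}

In this section $F_0$ is fixed. Under (H2), equation \eqref{eq} has a global attractor $\cA_\eps$, which is the union of its bounded complete orbits. It lies in $\cM_\eps$ and is uniformly bounded in $X_\eps^\alpha$. The flow on $\cM_\eps$ is given by
\[
p_t=Y_\eps(p):=J_\eps^{-1}\big[-A_\eps J_\eps p+P_\eps F_\eps(u_\eps^p(0))\big].
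\]
Let $T_\eps$ be its time one map, whose attractor is $\bar\cA_\eps=J_\eps^{-1}P_\eps\cA_\eps$. We write $\dist$ for the symmetric Hausdorff distance.

We say that $T_0$ is gradient-like Morse--Smale if its nonwandering set consists of finitely many hyperbolic fixed points whose stable and unstable manifolds meet transversally. The passage from maps to attractors is that of \cite{AS17}. It rests on the following consequence of Lipschitz shadowing, see \cite[Appendix B]{AS17} and \cite[Section 6]{CP}.

\medskip\noindent\textbf{(S).} \emph{If $T_0$ is gradient-like Morse--Smale, there are a bounded neighborhood $U$ of $\bar\cA_0$ and a constant $C$ with the following property. If $T$ is close enough to $T_0$ in $C^1(U,\R^m)$ and has an attractor $\bar\cA\subset U$, then $\dist(\bar\cA,\bar\cA_0)\le C\sup_U|T-T_0|$.}

\begin{cor}\label{attr}
Assume {\rm(H1)}, {\rm(H2)}, {\rm(H3)}, \eqref{gap} and $\rho(\eps)\to0$. If $T_0$ is gradient-like Morse--Smale, then
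\[
\dist_{X_\eps^\alpha}(\cA_\eps,E\cA_0)\le C\big[\tau(\eps)+\rho(\eps)\big].
\]
In the situation of Remark \ref{gamma}, the same holds with $\gamma$ and $\tau_\gamma$ in place of $\alpha$ and $\tau$.
\end{cor}

\begin{proof}
We have
\begin{align*}
J_\eps\big(Y_\eps(p)-Y_0(p)\big)={}&-P_\eps(A_\eps P_\eps E-EA_0P_0)p+P_\eps EQ_0F_0(u_0^p(0))\\
&+P_\eps\big[F_\eps(u_\eps^p(0))-EF_0(u_0^p(0))\big].
\end{align*}
By \eqref{proj} and \eqref{traj}, $|Y_\eps-Y_0|\le C(\tau+\rho)$ on bounded sets. By Gronwall's inequality the same is true of $|T_\eps-T_0|$.

By Theorem \ref{smooth} and Remark \ref{lowertheta}, the derivatives $DY_\eps$ are uniformly bounded and uniformly H\"older continuous. So $Y_\eps\to Y_0$, and therefore $T_\eps\to T_0$, in $C^1$ on bounded sets. The sets $\bar\cA_\eps$ are invariant and uniformly bounded, and $\bar\cA_0$ attracts bounded sets under $T_0$. Hence $\bar\cA_\eps\subset U$ for small $\eps$. Now (S) gives $\dist(\bar\cA_\eps,\bar\cA_0)\le C(\tau+\rho)$, and we conclude with \eqref{gammaest}.
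\end{proof}

We apply this to the problem of \cite{AS17}. Let $\Omega=\{(x,y):0<x<1,\ y\in\Gamma_x\}\subset\R^d$, $d\ge2$, be a channel as in \cite[Section 2]{AS17}, with cross sections $\Gamma_x$ diffeomorphic to a ball. Put $g(x)=|\Gamma_x|$ and $\Omega_\eps=\{(x,\eps y):(x,y)\in\Omega\}$. With Neumann boundary conditions and $a>0$, consider
\[
u_t-\Delta u+au=f(u)\ \text{ in }\Omega_\eps,\qquad u_t-g^{-1}(gu_x)_x+au=f(u)\ \text{ in }(0,1).
\]
We assume that $f\in C^2(\R)$ and that $f,f',f''$ are bounded. The dissipative nonlinearities of \cite{AS17} are reduced there to this case without changing the attractors. Functions of $x$ are regarded as functions on $\Omega_\eps$.

\begin{cor}\label{thin}
If all the equilibria of the one dimensional problem are hyperbolic, then the attractors satisfy
\[
\dist_{H^1(\Omega_\eps)}(\cA_\eps,\cA_0)\le C\eps^{(d+1)/2}.
\]
\end{cor}

The bound in \cite[Theorem 2.2]{AS17} has an extra factor $|\log\eps|$.

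\begin{proof}
Rescale to $\Omega$. Take $X_\eps=L^2(\Omega)$ and $X_0=L^2((0,1),g\,dx)$. Let $E$ be the extension that is constant in $y$, and let $M$ be the average over $\Gamma_x$. The norm of $X_\eps^{1/2}$ is uniformly equivalent to $\eps^{-(d-1)/2}$ times the norm of $H^1(\Omega_\eps)$. Fix $0<\alpha<1/2$. We take three facts from \cite{AS17}:
\begin{enumerate}
\item[(i)] $E$ and $M$ are uniformly bounded between the spaces of order $0$, $\alpha$ and $1/2$;
\item[(ii)] $X_\eps^\alpha\subset L^{2d/(d-4\alpha)}(\Omega)$, with an embedding constant independent of $\eps$;
\item[(iii)] $\|A_\eps^{-1}-EA_0^{-1}M\|_{\cL(X_\eps,X_\eps^{1/2})}\le C\eps$.
\end{enumerate}
Thus (H1) holds and $\tau_{1/2}\le C\eps$.

Let $\zeta:\R\to[0,1]$ be smooth, compactly supported, and equal to $1$ on a large interval $[0,R_0]$. Define
\[
F_0(u)=\zeta\big(\|u\|_{X_0^\alpha}^2\big)f(u),\qquad
F_\eps(v)=\zeta\big(\|Mv\|_{X_0^\alpha}^2+\|v-EMv\|_{X_\eps^\alpha}^2\big)f(v).
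\]
Then $\rho=0$, and (H2) holds by (i). By (ii) and H\"older's inequality, (H3) holds with $\theta=4\alpha/d$. Since $f$ is bounded, the bounded complete orbits, with or without the cutoff, obey a bound in $X_\eps^\alpha$ that is independent of $\zeta$ and $\eps$. So for $R_0$ large the cutoff equals $1$ near the attractors and does not change them.

The eigenvalue $\lambda_m^0$ is comparable to $m^2$. If \eqref{gap} failed for every $m$, summation would give $\lambda_m^0=O(m^{1+2\alpha})$, which is false. So \eqref{gap} holds for some $m$.

The limit equation is gradient, and its stable and unstable manifolds meet transversally by \cite{Hen85}. The $C^1$ invariant manifold $\cM_0$ contains the unstable manifolds, so hyperbolicity and transversality pass to the flow on $\cM_0$, as in \cite{HR,AS17}. Thus $T_0$ is gradient-like Morse--Smale. Corollary \ref{attr} with $\gamma=1/2$ gives the bound $C\eps$ in $X_\eps^{1/2}$, which is the claim.
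\end{proof}

\section{Final remarks}\label{final}

\begin{re}\label{critical}
The inequality in \eqref{gap} must be strict. This is seen from the rotation that underlies the sharpness examples of \cite{Mik,Rom}. Let $\alpha=0$, $m=1$, $\lambda_2^0-\lambda_1^0=2L_F$, $E=M=I$ and $A_\eps=(1-\eps)A_0$. Take
\[
F_\eps(u)=F_0(u)=L_F\min\big\{1,(R/\|u\|-1)_+\big\}\,(u_2\varphi_1^0-u_1\varphi_2^0).
\]
The radial truncation is $1$-Lipschitz, so (H1) and (H2) hold. Since $F_\eps(u)\perp u$, the ball of radius $R/2$ is positively invariant. In that ball, $(u_1,u_2)$ solves a linear system whose eigenvalues are not real when $0<\eps<1$. So every small solution with $u_1\ne0$ later reaches a point with $u_1=0$ and $u_2\ne0$. Hence no continuous graph over $P_\eps X_\eps$ through the equilibrium $0$ is invariant, and $\Phi_\eps$ does not exist.
\end{re}

\begin{re}
Theorems \ref{upper} and \ref{twosided} determine the rate for inertial manifolds in the setting of \cite{AS14}. For attractors, Corollary \ref{attr} reaches the rate of the resolvents only when there is a spectral gap and the limit system is gradient-like Morse--Smale. The problem raised in \cite{BPP} also concerns equations without these properties, and we do not address that case.
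\end{re}

\end{document}
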